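\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=2.4cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{MT}{Main Theorem}

\newcommand{\s}{\operatorname{Sal}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Affine arrangements and tree reduction]{Affine arrangements and tree reduction for the $K(\pi,1)$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem reducing the $K(\pi,1)$-conjecture for Artin groups to Coxeter diagrams that are trees. We glue copies of a Euclidean space along an arrangement of affine subspaces whose nonempty intersections are indexed by the induced forests of the diagram. The result is a Garside flag complex on which the Artin group acts with stabilizers of forest type. All cycles of the diagram are thus removed at once, and the $4$-cycle condition is never needed for a diagram containing a cycle.
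\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $A_S$ be an Artin group with finite standard generating set $S$ and Coxeter diagram $\Lambda$. The $K(\pi,1)$-conjecture for $A_S$ asserts that its Salvetti complex is aspherical; see \cite{Par14} for a survey. For $T\subset S$, let $A_T$ be the subgroup generated by $T$. We call $T$ a \emph{tree} or a \emph{forest} if the subdiagram of $\Lambda$ induced on $T$ is one.

The vertices of the \emph{Artin complex} $\Delta_S$ are the cosets $gA_{S\setminus\{s\}}$, and its simplices are the sets of such cosets that share an element. The vertex $gA_{S\setminus\{s\}}$ has \emph{type} $\hat s$. An embedded $4$-cycle with successive types $\hat s,\hat t,\hat s,\hat t$ is called \emph{special}, and a common neighbor of its four vertices is called a \emph{center}. The purpose of this article is to give a simpler proof of the following result.

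\begin{MT}[Huang \cite{Hua26}]
Assume that every Artin group whose Coxeter diagram is a tree has two properties: it satisfies the $K(\pi,1)$-conjecture, and all special $4$-cycles in its Artin complex have centers. Then the $K(\pi,1)$-conjecture holds for all Artin groups.
\end{MT}

It is an immediate consequence of a statement about one diagram at a time.

\begin{thm}
\label{thm:local}
Let $A_S$ be an Artin group such that
\begin{enumerate}[\upshape(a)]
\item for every tree $K\subset S$, all special $4$-cycles in $\Delta_K$ have centers;
\item for every tree $K\subset S$, the group $A_K$ satisfies the $K(\pi,1)$-conjecture.
\end{enumerate}
Then $A_S$ satisfies the $K(\pi,1)$-conjecture.
\end{thm}

For spherical trees, (a) and (b) are known \cite[Cor.~8.2]{Hua24}, \cite{Del72}. So Theorem~\ref{thm:local} also gives \cite[Cor.~9.2 and 9.3]{Hua26}, where only non-spherical trees appear in the hypothesis. The geometric part of the proof uses (a) alone.

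\begin{thm}
\label{thm:action}
Suppose that $\Lambda$ has an edge and that {\upshape(a)} holds. Then $A_S$ acts on a contractible Garside flag complex in which each vertex stabilizer is conjugate to $A_T$ for some forest $T\subset S$.
\end{thm}

The reduction to trees is an input to the further reductions of Hoda--Huang \cite{HH26} and Goldman--Huang \cite{GH26}. A preprint of OpenAI \cite{OAI26} announces the $K(\pi,1)$-conjecture unconditionally. Its proof uses categorical actions on zigzag algebras over fusion categories, together with a series of estimates for a height function. We use nothing from that work. Apart from standard facts on Coxeter groups, parabolic subgroups, Salvetti complexes and nerves, our only input is a contractibility criterion from Garside theory (Theorem~\ref{thm:garside}), on which \cite{Hua26} also relies.

\subsection{Discussion of proofs}\leavevmode

\smallskip
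\noindent
\textbf{One cycle at a time}\ \ \
The idea that a cycle in $\Lambda$ produces a Garside structure, whose lattice property comes from centers of $4$-cycles, is due to Huang \cite{Hua24,Hua26}. It extends Haettel's treatment of type $\widetilde A_n$ \cite{Hae24}, which builds on work of Crisp and McCammond. The complex in \cite{Hua26} is made from the minimal cuts between the ends of one path in $\Lambda$. Its stabilizers are smaller Artin groups, but their diagrams may still contain cycles. The proof is therefore an induction, in which the $4$-cycle condition has to be carried from trees to all diagrams. That step, \cite[\S 8]{Hua26}, is the hardest one; it uses Bestvina's asymmetric metric and a long analysis of disk diagrams.

\medskip
\noindent
\textbf{All cycles at once}\ \ \
We avoid this step by arranging that all stabilizers are of forest type from the start. Let $E$ be the edge set of $\Lambda$. For $s\in S$, consider the subspace of $\mathbb R^E$ on which the coordinates of the edges at $s$ agree, and translate it generically to obtain an affine subspace $H_s$. Then $\bigcap_{s\in T}H_s$ is nonempty exactly when $T$ is a forest. Take a copy of $\mathbb R^E$ for each $g\in A_S$, and glue the copies indexed by $g$ and $gs$ along $H_s$. This is the basic construction of \cite[Ch.~5]{Dav08}, with the $H_s$ as mirrors. We call the result the \emph{forest complex} $X$. If $\Lambda$ is a single cycle, the $H_s$ bound the product of a simplex and a line, and the part of $X$ over this region is the space $\Delta_S\times\mathbb R$ of \cite{Hae24}.

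\medskip
\noindent
\textbf{The lattice condition}\ \ \
The coordinatewise order on $\mathbb R^E$ and translation by $(1,\dots,1)$ make $X$ a candidate for a Garside flag complex. Each interval of $X$ is described by the Artin complex of a forest, and a direct argument from (a) shows that it is a lattice. Hence $X$ is contractible. Under (b), the nerve theorem shows that $X$ is homotopy equivalent to the universal cover of the Salvetti complex.

\medskip
Some additional results of \cite{Hua26} are not needed for the Main Theorem and are not recovered here. In particular, we do not prove the $4$-cycle condition for diagrams with cycles, and the action in Theorem~\ref{thm:action} is not cocompact.

\subsection{Structure of the article}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:centers} draws the consequence of (a) that we need. Section~\ref{sec:forest} constructs $X$ and verifies the lattice condition. Section~\ref{sec:contractibility} proves Theorems~\ref{thm:local} and~\ref{thm:action}.

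\section{Cosets and complexes for Artin groups}
\label{sec:prelim}

\subsection{Standard cosets}
Two generators $s,t$ are joined in $\Lambda$ when $3\le m_{st}\le\infty$, and they commute otherwise. By van der Lek \cite{vdL83}, $A_T$ is the Artin group of the subdiagram induced on $T$, and $A_T\cap A_U=A_{T\cap U}$. A \emph{standard coset} is a set of the form $gA_T$. For standard cosets $b,c$ we write $b\sim c$ if $b\cap c\neq\emptyset$.

Let $W_S$ be the Coxeter group, with length function $\ell$, and let $\bar g\in W_S$ be the image of $g\in A_S$. We recall three facts; see \cite[\S 2.3]{AB08}.
\begin{enumerate}
\item[(W1)] Any two reduced words for $w\in W_S$ are related by braid moves. Thus they use the same set of letters $\supp(w)$, and $w\in W_T$ if and only if $\supp(w)\subset T$.
\item[(W2)] A double coset $W_UwW_V$ has a unique shortest element $d$. Each of its elements is a product $udv$ with $u\in W_U$, $v\in W_V$ and $\ell(udv)=\ell(u)+\ell(d)+\ell(v)$.
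\item[(W3)] For this element $d$, we have $W_U\cap dW_Vd^{-1}=W_{U\cap dVd^{-1}}$.
\end{enumerate}
The next map comes from \cite{GP12,CP14}. The formula is that of Blufstein and Paris.

\begin{thm}[{\cite[\S 2]{BP23}}]
\label{thm:retraction}
For $U\subset S$ there is a map of sets $\pi_U:A_S\to A_U$, equal to the identity on $A_U$, with the following property. Let $g\in A_S$ and $s\in S$, let $\delta$ be the shortest element of $W_U\bar g$, and put $r=\delta s\delta^{-1}\in W_S$. Then $\pi_U(gs)=\pi_U(g)r$ if $r\in U$, and $\pi_U(gs)=\pi_U(g)$ otherwise.
\end{thm}

\begin{lem}
\label{lem:image}
Let $d$ be the shortest element of $W_U\bar gW_V$, and let $V'=U\cap dVd^{-1}$. Then $\pi_U(gA_V)\subset\pi_U(g)A_{V'}$. In particular, $\pi_U(c)\subset c$ for every standard coset $c\sim A_U$.
\end{lem}

\begin{proof}
Let $h\in gA_V$ and $s\in V$. By (W2), the shortest element $\delta$ of $W_U\bar h$ lies in $dW_V$. So if $\delta s\delta^{-1}$ lies in $U$, then it lies in $V'$ by (W3). Hence $\pi_U(hs)A_{V'}=\pi_U(h)A_{V'}$, and this coset is independent of $h\in gA_V$. For the last assertion, write $c=gA_V$ with $g\in A_U$. Then $d=1$, $V'\subset V$ and $\pi_U(g)=g$.
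\end{proof}

\begin{lem}[cf.\ {\cite[\S 4]{GP12}}]
\label{lem:helly}
Finitely many standard cosets that meet pairwise have a common element.
\end{lem}

\begin{proof}
After translating, one of them is $A_U$. By induction the others share an element $g$. By Lemma~\ref{lem:image}, $\pi_U(g)$ lies in all of them.
\end{proof}

The following is a form of property C$_4$ of \cite{Hua26}. Its proof follows the idea of \cite[Lem.~5.10]{Hua24} and \cite[\S 2.4]{Hua26}.

\begin{lem}
\label{lem:projection}
Let $b,c$ be standard cosets. There is a left translate $c'$ of $c$ such that $c'\sim b$, and $c'\sim a$ for every standard coset $a$ that meets both $b$ and $c$.
\end{lem}

\begin{proof}
We may assume $b=A_U$. Write $c=gA_V$ and put $c'=\pi_U(g)A_V$, which meets $b$. Let $d$ and $V'$ be as in Lemma~\ref{lem:image}, and let $J=\supp(d)$.

Take $r\in V'\setminus J$. Then $rd=dt$ for some $t\in V$, and this element has length $\ell(d)+1$. Comparing supports gives $r=t\in V$. Now consider the following property of a word: the letter $r$ occurs exactly once, and it commutes with all letters before it. The only braid moves involving $r$ that apply to such a word are commutations, so every braid move preserves the property. It holds for $r$ followed by a reduced word for $d$. By (W1) it holds for that reduced word followed by $r$. Thus $r$ commutes with every element of $J$, and we obtain
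\[
A_{V'}=A_{V'\setminus J}\,A_{V'\cap J}\subset A_VA_J .
\]

Now write $a=uA_Z$ with $u\in A_U$, and take $h\in a\cap c$. The image of $u^{-1}h$ in $W_S$ lies in both $W_Z$ and $W_U\bar gW_V$, so $J\subset Z$ by (W1) and (W2). By Lemma~\ref{lem:image}, the element $\pi_U(h)$ lies in $a$ and in $\pi_U(g)A_{V'}\subset c'A_Z$. Therefore $a=\pi_U(h)A_Z$ meets $c'$.
\end{proof}

\subsection{Artin complexes}
Let $T\subset S$. The lemmas above apply to the Artin group $A_T$. For a vertex $x\in\Delta_T$ of type $\hat s$ we put $\tau(x)=s$. Two vertices satisfy $x\sim y$ when they are equal or adjacent; if also $\tau(x)=\tau(y)$, they are equal. For sets of vertices, $P\sim Q$ means that $x\sim y$ for all $x\in P$ and $y\in Q$. We regard simplices of $\Delta_T$ as sets of vertices, and we allow the empty simplex.

By Lemma~\ref{lem:helly}, $\Delta_T$ is flag. By intersecting its vertices, we identify a simplex $\sigma$ with a coset of $A_{T\setminus\tau(\sigma)}$ in $A_T$, the empty simplex being $A_T$. Every standard coset in $A_T$ arises from exactly one simplex, and $\sigma\sim\sigma'$ if and only if the two cosets meet.

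\begin{lem}
\label{lem:link}
The link of a simplex $\sigma$ in $\Delta_T$ is isomorphic, preserving types, to the join of the complexes $\Delta_K$, where $K$ runs over the components of $T\setminus\tau(\sigma)$.
\end{lem}

\begin{proof}
Let $R=T\setminus\tau(\sigma)$, and translate $\sigma$ to the coset $A_R$. The map $x\mapsto x\cap A_R$ is a bijection from the vertices of the link to those of $\Delta_R$. It is an isomorphism by Lemma~\ref{lem:helly}. Since $A_R$ is the direct product of the $A_K$, the complex $\Delta_R$ is the join of the $\Delta_K$.
\end{proof}

\subsection{Salvetti complexes}
\label{subsec:sal}
We refer to \cite{Par14,GP12} for this paragraph. A set $R\subset S$ is \emph{spherical} if $W_R$ is finite. Spherical sets are forests, by the classification of finite Coxeter groups. The Salvetti complex $\s_S$ has one cell for each spherical set, and its fundamental group is $A_S$. It is the product of the Salvetti complexes of the components of $\Lambda$. Its universal cover $\widetilde\s_S$ is a regular CW complex whose cells are indexed by the pairs $(h,R)$ with $h\in A_S$ and $R$ spherical. For a standard coset $c=gA_T$, the cells with $h\in c$ and $R\subset T$ form a subcomplex $Y(c)$ isomorphic to $\widetilde\s_T$. It follows from this description that $Y(c)\cap Y(c')=Y(c\cap c')$, where $Y(\emptyset)=\emptyset$.

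\subsection{Garside flag complexes}
\begin{definition}[cf.\ \cite{HH24}]
\label{def:garside}
Let $X$ be a flag simplicial complex. Let $\le$ be a reflexive, not necessarily transitive, relation on $X^0$ such that distinct vertices are adjacent exactly when they are comparable. We call $X$ a \emph{Garside flag complex} if it is simply connected and there are a function $\rho:X^0\to\mathbb Z$ and a bijection $\varphi$ of $X^0$ such that, for all $v,w\in X^0$:
\begin{enumerate}
\item if $v\le w$ and $v\neq w$, then $\rho(v)<\rho(w)$;
\item $\varphi(v)\neq v$, and $v\le w$ if and only if $w\le\varphi(v)$;
\item on the set $I(v)=\{u\in X^0\mid v\le u\}$, the relation $\le$ is a partial order, and this poset is a lattice.
\end{enumerate}
\end{definition}

\begin{thm}[{\cite[Thm.~1.3]{HH24}, after \cite{Bes06}}]
\label{thm:garside}
A Garside flag complex is contractible.
\end{thm}

The theorem is phrased in \cite{HH24} for a homogeneous weakly ordered set, and the translation is as follows. By (2), $\varphi$ preserves $\le$, the set $I(v)$ is the interval $[v,\varphi(v)]$, and $\{u\mid u\le v\}=I(\varphi^{-1}(v))$. Transitivity on these two sets is the axiom for a weak order, and $\rho$ gives homogeneity. Each simplex lies in $I(v)$ for its vertex $v$ with least $\rho(v)$. So $\varphi$ generates $\le$, and $X$ is the complex denoted $X_\varphi$ there.

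\section{Centers in Artin complexes of trees}
\label{sec:centers}
In this section we assume hypothesis (a) of Theorem~\ref{thm:local}. For vertices $s,t$ of a tree, $[s,t]$ denotes the path between them.

\begin{lem}
\label{lem:between}
Let $K\subset S$ be a tree. A special $4$-cycle in $\Delta_K$ with types $\hat s$ and $\hat t$ has a center $z$ with $\tau(z)\in[s,t]\setminus\{s,t\}$.
\end{lem}

\begin{proof}
We induct on $|K|$. By (a) there is a center $z$, and $\tau(z)\neq s,t$ because adjacent vertices have different types. If $\tau(z)\notin[s,t]$, then $s$ and $t$ lie in one component $K'$ of $K\setminus\{\tau(z)\}$. By Lemma~\ref{lem:link} the cycle lies in a copy of $\Delta_{K'}$ in the link of $z$, and the induction hypothesis applies.
\end{proof}

The next proposition and its corollary replace the strong labeled $4$-cycle condition of \cite[\S 5]{Hua26}. The use of Lemma~\ref{lem:projection} on an extremal common neighbor is borrowed from that section.

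\begin{prop}
\label{prop:center}
Let $K\subset S$ be a tree, and let $P,Q$ be nonempty sets of vertices of $\Delta_K$ with $P\sim Q$. Then there is a vertex $x$ with $x\sim P\cup Q$.
\end{prop}

\begin{proof}
Enlarge $P$ so that it consists of all vertices $x$ with $x\sim Q$. Fix $y\in Q$ and let $t=\tau(y)$. Choose $x\in P$ with $s=\tau(x)$ as close to $t$ as possible in $K$. It suffices to show $x\sim P$.

Suppose $x\nsim w$ for some $w\in P$. Lemma~\ref{lem:projection}, applied with $b=w$ and $c=x$, gives a vertex $x'$ of type $\hat s$ with $x'\sim w$ and $x'\sim Q$. In particular $x'\neq x$. Consider the vertices $z$ with $z\sim\{x,x'\}$ and $\tau(z)\in[s,t]$; the vertex $y$ is one of them. Choose such a $z$ with $r=\tau(z)$ as close to $s$ as possible. Then $r\neq s$, since $x\neq x'$. Moreover, $z$ is the only vertex of type $\hat r$ with $z\sim\{x,x'\}$. Indeed, a second one would give a special $4$-cycle through $x$ and $x'$, and the center from Lemma~\ref{lem:between} would contradict the choice of $z$.

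Now let $q\in Q$. Both $x$ and $x'$ meet $q$ and $z$. So Lemma~\ref{lem:projection}, applied with $b=q$ and $c=z$, gives a vertex $z'$ of type $\hat r$ with $z'\sim\{q,x,x'\}$. By uniqueness $z'=z$, and so $z\sim q$. Hence $z\in P$. But $r$ is closer to $t$ than $s$ is, contrary to the choice of $x$.
\end{proof}

\begin{cor}
\label{cor:separate}
Let $T\subset S$ be a forest, and let $P,Q$ be sets of vertices of $\Delta_T$ with $P\sim Q$. Then there is a simplex $\zeta\sim P\cup Q$ such that no component of $T\setminus\tau(\zeta)$ meets both $\tau(P)$ and $\tau(Q)$.
\end{cor}

\begin{proof}
Take a maximal simplex $\zeta$, possibly empty, subject to $\zeta\sim P\cup Q$. Each vertex of $P\cup Q$ lies in $\zeta$ or in its link. Suppose that a component $K$ meets both $\tau(P)$ and $\tau(Q)$. Apply Proposition~\ref{prop:center} to the parts of $P$ and $Q$ in the join factor $\Delta_K$ of the link (Lemma~\ref{lem:link}). The resulting vertex $x$ is also adjacent to every vertex of $\zeta$ and of the other join factors. So $\zeta\cup\{x\}\sim P\cup Q$, contradicting maximality.
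\end{proof}

\section{The forest complex}
\label{sec:forest}
In this section the edge set $E=\{e_1,\dots,e_m\}$ of $\Lambda$ is nonempty.

\subsection{An arrangement that detects forests}
For each edge $e_i$, put $\omega(s,e_i)=2^i$ for one endpoint $s$, and $\omega(t,e_i)=0$ for the other endpoint $t$. For $s\in S$, define the affine subspace
\[
H_s=\{p\in\mathbb R^E\mid p_e+\omega(s,e)=p_f+\omega(s,f)\text{ for all edges $e,f$ incident to }s\}.
\]
Put $H_T=\bigcap_{s\in T}H_s$, with $H_\emptyset=\mathbb R^E$, and put $T(p)=\{s\in S\mid p\in H_s\}$.

\begin{lem}
\label{lem:arrangement}
The subspace $H_T$ is nonempty if and only if $T$ is a forest. In particular, $T(p)$ is a forest for every $p$.
\end{lem}

\begin{proof}
A point $p$ lies in $H_T$ if and only if there are real numbers $(h_s)_{s\in T}$ with $p_e=h_s-\omega(s,e)$ whenever $e$ is incident to $s\in T$. Given the numbers $h_s$, such a point exists if and only if
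\[
h_s-h_t=\omega(s,e)-\omega(t,e)\quad\text{for each edge $e=st$ with $s,t\in T$.}
\]
If $T$ is a forest, we solve these equations by moving outward from one vertex of each component. If $T$ contains an embedded cycle, there is no solution: summing around the cycle would write $0$ as a nonempty signed sum of distinct powers of $2$.
\end{proof}

For $D\subset E$, let $\one_D\in\mathbb Z^E$ be its characteristic vector. For $p,q\in\mathbb Z^E$, write $p\preceq q$ if $q=p+\one_D$ for some $D\subset E$. We give $\mathbb R^E$ its standard (Freudenthal) triangulation, cut out by the hyperplanes $p_e=k$ and $p_e-p_f=k$ with $k\in\mathbb Z$. Its simplices are spanned by the sets of pairwise $\preceq$-comparable points of $\mathbb Z^E$. Each $H_T$ is an intersection of such hyperplanes. It is therefore a subcomplex, and it is full because it is convex.

\begin{definition}
The vertices of the \emph{forest complex} $X$ are the pairs $(p,c)$ with $p\in\mathbb Z^E$ and $c\in A_S/A_{T(p)}$. We put
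\[
(p,c)\le(q,c')\quad\text{if}\quad p\preceq q\ \text{ and }\ c\sim c'.
\]
The simplices of $X$ are the finite sets of pairwise comparable vertices.
\end{definition}

The group $A_S$ acts on $X$ by left multiplication on the second coordinate, and the stabilizer of $(p,gA_{T(p)})$ is $gA_{T(p)}g^{-1}$. Note that $T(p+\one_E)=T(p)$. The maps
\begin{equation}
\label{eq:phi}
\rho(p,c)=\sum_{e\in E}p_e,\qquad \varphi(p,c)=(p+\one_E,c)
\end{equation}
satisfy Definition~\ref{def:garside} (1) and (2), because $p\preceq q$ is equivalent to $q\preceq p+\one_E$.

\subsection{Intervals in $X$}
\begin{prop}
\label{prop:lattice}
Suppose that hypothesis {\upshape(a)} holds. Then $(I(v),\le)$ is a lattice for every vertex $v$ of $X$.
\end{prop}

\begin{proof}
We may assume $v=(p,A_T)$, where $T=T(p)$ is a forest. For $D\subset E$, let $\partial D$ be the set of $s\in T$ that are incident both to an edge in $D$ and to an edge in $E\setminus D$. We say that an edge of $\Lambda$ \emph{touches} $K\subset T$ if it has an endpoint in $K$. Since adjacent vertices of $\Lambda$ share an edge, we have:
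\begin{enumerate}
\item[$(*)$] If $K\subset T$ is connected and disjoint from $\partial D$, then either all or none of the edges touching $K$ lie in $D$.
\end{enumerate}

The elements of $I(v)$ are the vertices $(p+\one_D,c)$ with $c\sim A_T$. By the definition of $H_s$ we have $T\cap T(p+\one_D)=T\setminus\partial D$. So $c\cap A_T$ is a coset of $A_{T\setminus\partial D}$ in $A_T$, and each such coset comes from exactly one $c$. This identifies $I(v)$ with the set of pairs $(D,\sigma)$, where $D\subset E$ and $\sigma$ is a simplex of $\Delta_T$ with $\tau(\sigma)=\partial D$. By Lemma~\ref{lem:helly},
\[
(D,\sigma)\le(D',\sigma')\quad\text{if and only if}\quad D\subset D'\ \text{ and }\ \sigma\sim\sigma'.
\]

We first show that this relation is transitive. Let $(D_1,\sigma_1)\le(D_2,\sigma_2)\le(D_3,\sigma_3)$, and take $x\in\sigma_1$ and $y\in\sigma_3$. We need $x\sim y$. This is clear if $x$ or $y$ lies in $\sigma_2$, so assume that both lie in its link. The vertex $\tau(x)$ is incident to an edge of $D_1\subset D_2$, and $\tau(y)$ is incident to an edge outside $D_3\supset D_2$. By $(*)$ they lie in different components of $T\setminus\partial D_2$. Hence $x\sim y$ by Lemma~\ref{lem:link}. Thus $I(v)$ is a poset, with least element $(\emptyset,\emptyset)$ and greatest element $(E,\emptyset)$.

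Next we show that every nonempty subset $\mathcal F\subset I(v)$ has a join. Let $\mathcal G$ be its set of upper bounds. Let $P$ and $Q$ be the unions of the simplices occurring in $\mathcal F$ and in $\mathcal G$, respectively. Then $P\sim Q$, and we take $\zeta$ as in Corollary~\ref{cor:separate}. Let $D_0$ be the union of the edge sets occurring in $\mathcal F$. Call a component of $T\setminus\tau(\zeta)$ \emph{active} if an edge of $D_0$ touches it. Let $D$ consist of $D_0$ and all edges that touch an active component.

No edge touches two components. So all edges touching an active component lie in $D$, and no edge touching another component does. Hence $\partial D\subset\tau(\zeta)$. Let $\sigma$ be the face of $\zeta$ with $\tau(\sigma)=\partial D$. Since $D_0\subset D$ and $\sigma\sim P$, the pair $(D,\sigma)$ is an upper bound of $\mathcal F$.

Take $(D',\sigma')\in\mathcal G$. We have $\sigma\sim\sigma'$ and $D_0\subset D'$. Let $K$ be an active component, touched by an edge $e\in D_1$ with $(D_1,\sigma_1)\in\mathcal F$. Then $e\in D_1\subset D'$. By the choice of $\zeta$, the set $K$ is disjoint from $\partial D_1\subset\tau(P)$ or from $\partial D'\subset\tau(Q)$. In either case $(*)$ shows that all edges touching $K$ lie in $D'$. Therefore $D\subset D'$, and $(D,\sigma)$ is the join of $\mathcal F$.

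Finally, the meet of two elements is the join of their common lower bounds.
\end{proof}

\section{Contractibility}
\label{sec:contractibility}
We use the nerve theorem in the following form \cite[Thm.~10.6]{Bjo95}. Let a regular CW complex be covered by a family of subcomplexes. If all nonempty finite intersections of members of the family are contractible, then the complex is homotopy equivalent to the nerve. If they are all simply connected, then the complex is simply connected if and only if the nerve is.

A \emph{forest coset} is a standard coset $gA_T$ with $T$ a forest. Let $\mathcal N$ be the nerve of the covering of the set $A_S$ by all forest cosets. The next two lemmas are a variant of the comparison between coset complexes and Salvetti complexes in \cite{CD95} and \cite[Thm.~3.1]{GP12}.

\begin{lem}
\label{lem:nerveX}
Suppose $E\neq\emptyset$. Then $X$ is homotopy equivalent to $\mathcal N$.
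\end{lem}

\begin{proof}
For $g\in A_S$, let $X_g$ be the full subcomplex of $X$ on the vertices $(p,gA_{T(p)})$ with $p\in\mathbb Z^E$. The first coordinate identifies $X_g$ with the triangulated space $\mathbb R^E$. By Lemma~\ref{lem:helly}, the $X_g$ cover $X$.

Given $g_0,\dots,g_k\in A_S$, let $R\subset S$ be the smallest set such that $g_0A_R$ contains all $g_i$. It exists because $A_T\cap A_U=A_{T\cap U}$. The vertex $(p,g_0A_{T(p)})$ lies in every $X_{g_i}$ if and only if $R\subset T(p)$, that is, $p\in H_R$. So $\bigcap_iX_{g_i}$ is a copy of $H_R$. By Lemma~\ref{lem:arrangement} it is contractible if $R$ is a forest, and empty otherwise. Hence $X$ is homotopy equivalent to the nerve $\mathcal M$ of $(X_g)_{g\in A_S}$, and the simplices of $\mathcal M$ are the nonempty finite subsets of forest cosets.

Now cover $\mathcal M$ by the full simplices, possibly infinite, spanned by the forest cosets. A nonempty intersection of these is again a full simplex, and the nerve of this covering is $\mathcal N$.
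\end{proof}

\begin{lem}
\label{lem:nerveSal}
The complex $\mathcal N$ is simply connected. If hypothesis {\upshape(b)} holds, then $\mathcal N$ is homotopy equivalent to $\widetilde\s_S$.
\end{lem}

\begin{proof}
As spherical sets are forests, the subcomplexes $Y(c)$ of Section~\ref{subsec:sal}, with $c$ a forest coset, cover $\widetilde\s_S$. The nerve of this covering is $\mathcal N$. Every nonempty finite intersection is a copy of $\widetilde\s_T$ for a forest $T$, so it is simply connected. Under (b) it is contractible, since $\s_T$ is a product of Salvetti complexes of trees. Both assertions follow from the nerve theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
By Lemmas~\ref{lem:nerveX} and~\ref{lem:nerveSal}, $X$ is simply connected. By \eqref{eq:phi} and Proposition~\ref{prop:lattice}, it is a Garside flag complex. It is contractible by Theorem~\ref{thm:garside}. Its vertex stabilizers are conjugates of the groups $A_{T(p)}$, and each $T(p)$ is a forest by Lemma~\ref{lem:arrangement}.
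\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} and the Main Theorem]
If $\Lambda$ has no edges, then $\s_S$ is a torus. Otherwise, Lemmas~\ref{lem:nerveSal} and~\ref{lem:nerveX} give $\widetilde\s_S\simeq\mathcal N\simeq X$, and we have just shown that $X$ is contractible. So $\s_S$ is aspherical, which proves Theorem~\ref{thm:local}. Under the assumption of the Main Theorem, (a) and (b) hold for every Artin group, and the Main Theorem follows.
\end{proof}

\begin{thebibliography}{Hua26}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Bes06]{Bes06}
D.~Bessis, \emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem[Bj\"o95]{Bjo95}
A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[BP23]{BP23}
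M.~A. Blufstein and L.~Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2204.05142.

\bibitem[CD95]{CD95}
R.~Charney and M.~W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995), 597--627.

\bibitem[CP14]{CP14}
R.~Charney and L.~Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1401.7634.

\bibitem[Dav08]{Dav08}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Del72]{Del72}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem[GH26]{GH26}
K.~Goldman and J.~Huang, \emph{Shape reduction, contractibility, and non-positive curvature for typed simplicial complexes}, arXiv:2612.30155.

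\bibitem[GP12]{GP12}
E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012); arXiv:1007.1365.

\bibitem[Hae24]{Hae24}
T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

\bibitem[HH24]{HH24}
T.~Haettel and J.~Huang, \emph{Lattices, Garside structures and weakly modular graphs}, J. Algebra 656 (2024); arXiv:2211.03257.

\bibitem[HH26]{HH26}
N.~Hoda and J.~Huang, \emph{From trees to tripods: proof of $K(\pi,1)$ for Artin groups with $ABI$-type spherical parabolics}, arXiv:2602.17983.

\bibitem[Hua24]{Hua24}
J.~Huang, \emph{Labeled four cycles and the $K(\pi,1)$-conjecture for Artin groups}, Invent. Math. 238 (2024); arXiv:2305.16847.

\bibitem[Hua26]{Hua26}
J.~Huang, \emph{Bestvina metric and tree reduction for $K(\pi,1)$-conjecture}, arXiv:2602.17982.

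\bibitem[OAI26]{OAI26}
OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Par14]{Par14}
L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. (6) 23 (2014), 361--415.

\bibitem[vdL83]{vdL83}
H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\end{thebibliography}

\end{document}
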